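# The Quicksort error term: exact rates, the Gaussian zone, and large deviations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Y_n$ be the normalized number of Quicksort comparisons and $Y$ its almost sure limit. Neininger proved that $\sqrt{n/(2\log n)}\,(Y_n-Y)$ is asymptotically standard normal. We show that $\sqrt n\,(Y_n-Y)$ is within total variation distance $n^{-1/2+o(1)}$ of a normal law with random variance $2\log n+W$, and that the exponent $1/2$ is optimal. This gives a local limit theorem with a complete asymptotic expansion, and the exact rate in Neininger's theorem. We also show that the normal approximation of the tails holds up to the sharp threshold $2^{5/4}(\log n)^{1/4}(\log\log n)^{1/2}$. Beyond it, we find the logarithmic asymptotics of both tails up to $n^{3/2-\varepsilon}$ standard deviations.

## 1. Background and results

Let $U_1,U_2,\dots$ be independent and uniform on $[0,1]$. Let $K_n$ be the number of comparisons Quicksort uses on $(U_1,\dots,U_n)$, with the first key as pivot and order-preserving partitioning. Régnier [10] proved that $Y_n=(K_n-\mathbb EK_n)/(n+1)$ is a martingale converging almost surely and in $L^2$. Its limit $Y$ has variance $7-2\pi^2/3$.

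### Previous results

Bindjeme and Fill [1] computed $\|Y_n-Y\|_2$ exactly. With $\gamma$ denoting Euler's constant, their formula gives
$$(n+1)\|Y_n-Y\|_2^2=2\log (n+1)+2\gamma-3+O(1/n).\tag{1}$$
Neininger [9] proved
$$X_n^\circ:=\sqrt{\frac n{2\log n}}\,(Y_n-Y)\xrightarrow{d}\mathcal N,\tag{2}$$
where $\mathcal N$ is standard normal. This has been strengthened in three directions.

- Fuchs [5] and Sulzbach [12] proved convergence of all moments.
- Grübel and Kabluchko [6] proved that the conditional law, given the first $n$ binary search trees, converges weakly almost surely.
- Sulzbach [12] proved the law of the iterated logarithm.

The papers [6, 12] also treat other tree models. To my knowledge, no rate of convergence, local limit theorem or moderate deviation theorem for (2) was known. The known rates for distances between the *laws* of $Y_n$ and $Y$ concern a different question.

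### New results

Throughout, we write
$$m=n+1,\qquad L=2\log m,\qquad R_n=\sqrt m\,(Y-Y_n),\qquad X_n=R_n/\sqrt L .$$
Thus $X_n^\circ=-(1+O(1/n))X_n$, with a deterministic factor.

Let $T_n$ be the shape of the binary search tree built from $U_1,\dots,U_n$, and let $\mathcal G_n=\sigma(T_0,\dots,T_n)$. The tree has $m$ leaves (external nodes), with depths $D_1,\dots,D_m$ from left to right. Put
$$\bar D_n=\frac1m\sum_iD_i,\qquad d_i=D_i-\bar D_n,\qquad V_n=\frac1m\sum_id_i^2,\qquad W_n=V_n+2-L .$$

Let $\varphi_v$ be the centered normal density of variance $v$. Write $\varphi=\varphi_1$ and $\bar\Phi(x)=\mathbb P(\mathcal N>x)$. Set $\|f\|_*=\int|f|+\sup|f|$. The Kolmogorov and total variation distances are denoted by $d_K$ and $d_{TV}$.

**Theorem 1 (approximation with polynomial accuracy).** *The variables $W_n$ converge almost surely and in every $L^p$, $p<\infty$, to a limit $W$ satisfying*
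$$\mathbb EW=2\gamma-3,\qquad \operatorname{Var}W=\frac{124}9-\frac{2\pi^2}3,\qquad -\log\mathbb P(W>w)\sim\sqrt w\log w\quad(w\to\infty).$$
*Let $\Sigma_n=\max(L+W,1)$. Given $\mathcal G_n$, the variable $R_n$ has a continuous density $f_n$, and for every $1\le p<\infty$,*
$$\big(\mathbb E\|f_n-\varphi_{\Sigma_n}\|_*^p\big)^{1/p}=O(n^{-1/2}\log^7n).\tag{3}$$
*In particular, with $\mathcal N$ independent of $W$,*
$$d_{TV}\big(R_n,\sqrt{\Sigma_n}\,\mathcal N\big)=O(n^{-1/2}\log^7n).$$
*The exponent $1/2$ is optimal: for every $\varepsilon>0$ and all large $n$, the Kolmogorov distance from $R_n$ to any symmetric law is at least $n^{-1/2-\varepsilon}$.*

By Borel–Cantelli, (3) gives $\|f_n-\varphi_{\Sigma_n}\|_*=o(n^{-1/2+\varepsilon})$ almost surely. This is a quantitative, local version of the Quicksort theorem in [6].

**Theorem 2 (complete expansion and exact rates).** *Fix $\beta\in\mathbb R$ and an integer $r\ge0$. The density $p_{n,\beta}$ of $R_n/\sqrt{L+\beta}$ satisfies*
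$$\Big\|p_{n,\beta}-\sum_{j=0}^r\frac{\mathbb E(W-\beta)^j}{j!\,2^j(L+\beta)^j}\,\varphi^{(2j)}\Big\|_*=O(L^{-r-1}).\tag{4}$$
*The rate in (2) is*
$$d_K(X_n^\circ,\mathcal N)\sim\frac{3-2\gamma}{4\sqrt{2\pi e}\,\log n},\qquad d_{TV}(X_n^\circ,\mathcal N)\sim\frac{3-2\gamma}{2\sqrt{2\pi e}\,\log n}.$$
*For $\widehat X_n=(Y_n-Y)/\|Y_n-Y\|_2$,*
$$d_K(\widehat X_n,\mathcal N)\sim\frac{\operatorname{Var}W\cdot\sup|\varphi'''|}{32\log^2n},\qquad d_{TV}(\widehat X_n,\mathcal N)\sim\frac{\operatorname{Var}W\cdot\int|\varphi^{(4)}|}{64\log^2n}.$$
*No deterministic centering and scaling gives Kolmogorov distance $o(\log^{-2}n)$.*

For the tails, define
$$x_n^*=2L^{1/4}(\log L)^{1/2},\qquad J_n(x)=\min_{k\in[1,\infty)}\Big\{\frac{x^2}{2(1+k^2/L)}+2k\log k\Big\}.$$

**Theorem 3 (Gaussian zone and large deviations).** *Fix $\varepsilon\in(0,1)$ and either sign.*

*(a) Uniformly in each of the indicated ranges,*
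$$\frac{\mathbb P(\pm X_n>x)}{\bar\Phi(x)}\longrightarrow\begin{cases}1,&0\le x\le(1-\varepsilon)x_n^*,\\ \infty,&(1+\varepsilon)x_n^*\le x\le n^{3/2-\varepsilon}.\end{cases}$$

*(b) If $x=x_n\to\infty$ and $x\le n^{3/2-\varepsilon}$, then*
$$-\log\mathbb P(\pm X_n>x)\sim J_n(x).$$
*For the minus sign, this fails at $x=n^{3/2+\varepsilon}$.*

*(c) If $x=yL^{1/4}(\log L)^{1/2}$ with $y>0$ fixed, then*
$$J_n(x)\sim\sqrt L\,\log L\cdot\min_{s\ge0}\Big\{\frac{y^2}{2(1+s^2)}+s\Big\}.$$
*If $x/x_n^*\to\infty$, then $J_n(x)\sim6^{1/3}(t\log t)^{2/3}$, where $t=x\sqrt L$.*

The minimizer in (c) jumps from $s=0$ to $s=1$ at $y=2$. At that point it becomes as cheap to obtain the deviation from a tree with twice the usual depth variance as from a typical tree.

### Inputs and credit

We use two further results about $Y$:

- $\mathbb Ee^{\lambda Y}<\infty$ for all real $\lambda$ (Rösler [11]).
- $|\mathbb Ee^{isY}|\le Cs^{-2}$ (Fill and Janson [4, Theorem 2.1]).

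The existence of $W$ is not new. It follows from convergence of the profile martingale [2], and $W$ is, up to an additive constant, a random cumulant of the profile in the sense of [8]. Sulzbach [12] used the same quantity to control conditional variances. Conditioning on the tree is the approach of [6]. We prove the estimates on $W$ that we need.

Below, $c,C$ are positive constants that may change between occurrences.

## 2. The variance of the leaf depths

We use the following standard facts. The tree $T_{n+1}$ arises by splitting a uniformly chosen leaf of $T_n$. In a random search tree with $j\ge2$ leaves, the number of leaves in the left subtree is uniform on $\{1,\dots,j-1\}$. Given that number, the two subtrees are independent random search trees. Finally, $\sum_iD_i=K_n+2n$, so
$$Y_n=\bar D_n-\mu_n,\qquad \mu_n=2(H_m-1)\le L,$$
where $H_m$ is the $m$th harmonic number.

We also use Burkholder's inequality for martingale differences, in the form
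$$\Big\|\sum_j\Delta_j\Big\|_p\le p\Big(\sum_j\|\Delta_j\|_p^2\Big)^{1/2},\qquad p\ge2.\tag{5}$$

### Moment bounds

Let $\delta_n$ be the depth of the leaf that is split in passing from $T_n$ to $T_{n+1}$. This step multiplies $\mathbb E\sum_iz^{D_i}$ by $1+(2z-1)/m$. Hence
$$\mathbb Ez^{\delta_n}=\prod_{j=2}^m\Big(1+\frac{2(z-1)}j\Big).$$
So $\delta_n$ is distributed as a sum of independent Bernoulli$(2/j)$ variables, $2\le j\le m$. In particular $\mathbb E2^{\delta_n}\le m^2$, and a union bound over the leaves gives
$$\mathbb P\big(\max_iD_i\ge y\big)\le m^32^{-y}.\tag{6}$$
Also $\mathbb Ee^{\theta(\delta_n-\mu_n)}\le e^{L\theta^2}$ for $|\theta|\le1$. Taking $\theta=\pm(1+L)^{-1/2}$ gives $\|\delta_n-\mu_n\|_p\le Cp\sqrt{1+L}$.

**Lemma 4.** *$W_n$ converges almost surely to a limit $W$ with mean $2\gamma-3$. For all $n\ge0$ and $p\ge2$, with an absolute constant $C$,*
$$\|Y-Y_n\|_p\le Cp^2\sqrt{(1+L)/m},\qquad \|W-W_n\|_p\le Cp^3(1+L)/\sqrt m .$$

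*Proof.* Put $d=\delta_n-\bar D_n$. Then $\mathbb E[d\mid\mathcal G_n]=0$, $\mathbb E[d^2\mid\mathcal G_n]=V_n$, and $\|d\|_p\le Cp\sqrt{1+L}$. The split replaces one centered depth $d$ by two copies of $d+1$. Therefore
$$Y_{n+1}-Y_n=\frac d{m+1},\qquad V_{n+1}-V_n=\frac2{m+1}+\frac{d^2-V_n+4d}{m+1}-\frac{(d+2)^2}{(m+1)^2}.\tag{7}$$
In the second identity, the first term equals the increment of $L$ up to $O(m^{-2})$. The second is a martingale difference with $L^p$ norm at most $Cp^2(1+L)/m$. The third has norm at most $Cp^2(1+L)/m^2$.

Summing and using (5) gives both bounds. Borel–Cantelli with $p=4$ gives almost sure convergence. Finally,
$$\mathbb EV_n=\operatorname{Var}\delta_n-\operatorname{Var}Y_n=\sum_{j=2}^m\Big(\frac2j-\frac4{j^2}\Big)-7+\frac{2\pi^2}3+o(1)=L+2\gamma-5+o(1).\qquad\square$$

### Sharp tail bounds

For a node $v$ of $T_n$, let $|v|$ be its depth and $m_v$ the number of leaves in its subtree. Put $p_v=m_v/m$. Let $\bar D^v$ and $V^v$ be the mean and variance of the leaf depths in that subtree, measured from $v$. Define
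$$\zeta_v=(\bar D^v-2\log m_v)^2+|V^v-2\log m_v|.$$
If the subtree is a random search tree of any fixed size, Lemma 4 gives
$$\|\zeta_v\|_p\le Cp^4\qquad(p\ge2).\tag{8}$$

A *cut* is a set $\mathcal S$ of nodes meeting every root-to-leaf path exactly once. For any cut, $\sum_{v\in\mathcal S}p_v=1$ and
$$V_n=\min_{z\in\mathbb R}\sum_{v\in\mathcal S}p_v\big[V^v+(|v|+\bar D^v-z)^2\big].\tag{9}$$

**Proposition 5.** *For each $\varepsilon\in(0,1)$ there are $k_0,n_0$ with the following properties.*

*(i) For all $n$ and all $k\ge k_0$,*
$$\mathbb P(W_n\ge k^2)\le e^{-(2-\varepsilon)k\log k}.$$

*(ii) For $n\ge n_0$ and $k_0\le k\le m/\log m$,*
$$\mathbb P\big(V_n\ge L+k^2,\ \max_i|d_i|\le3k+4L\big)\ge e^{-(2+\varepsilon)k\log k}.$$

*Proof of (i).* We may assume $m\ge2$. Let $a$ be a large integer and put $b=\max(1,ma^{-22})$. Call $v$ *heavy* if $m_v>b$. Let $\mathcal S$ be the cut formed by the non-heavy children of heavy nodes.

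The expected number of heavy nodes at depth $a$ is
$$\sum_{m=j_0>j_1>\dots>j_a>b}\ \prod_{i=0}^{a-1}\frac2{j_i-1}\le\frac1{a!}\Big(\sum_{b<j<m}\frac2j\Big)^a\le\frac{(C\log a)^a}{a!},\tag{10}$$
where we used $j_i-1\ge j_{i+1}$.

Suppose there is no such node. Then $0\le|v|\le a$ on $\mathcal S$. Each level has at most $a^{22}$ heavy nodes, so $|\mathcal S|\le N:=a^{23}+1$. Treating the terms with $p_v<N^{-2}$ by the bound $p\log^2p\le C\sqrt p$, we get
$$\sum_{v\in\mathcal S}p_v\log^2p_v\le C\log^2a.\tag{11}$$

Now reveal subtree sizes from the root downward, stopping at $\mathcal S$. Given this information, the subtrees rooted in $\mathcal S$ are independent random search trees. Consider, under this conditional law, the sum
$$\sum_{v\in\mathcal S}p_v(\zeta_v-\mathbb E\zeta_v).$$
Its terms with $m_v=1$ vanish, and all other terms have $p_v\le a^{-22}$. By (5) and (8), its $L^q$ norm is at most $Cq^5a^{-11}$. Taking $q=a^2$ in Markov's inequality, we find an absolute constant $C_0$ such that, for large $a$,
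$$\mathbb P\Big(\sum_{v\in\mathcal S}p_v\zeta_v>C_0\Big)\le e^{-a^2}.\tag{12}$$

Outside the exceptional events of (10) and (12), take $z=L+a/2$ in (9). We have $V^v\le L+\zeta_v$ and
$$\big||v|+\bar D^v-z\big|\le a/2+2|\log p_v|+\sqrt{\zeta_v}.$$
Minkowski's inequality and (11) give
$$V_n\le L+C_0+(a/2+C\log a)^2 .$$
Choose $a=\lfloor(2-\varepsilon/2)k\rfloor$. For large $k$, the last bound implies $W_n<k^2$. By Stirling's formula, the bounds in (10) and (12) sum to at most $e^{-(2-\varepsilon)k\log k}$.

*Proof of (ii).* We use a run of very unbalanced splits, as in lower bounds for the right tail of $Y$ [7], but apply it to only half of the leaves.

Choose $\rho\in(0,1/8)$ with $(1-2\rho)(1+\varepsilon/4)^2>1$, and let $a=\lceil(2+\varepsilon/2)k\rceil$. For large $n$ we have $\rho m/a\ge1$. Let $u_0,u_1,\dots$ be the leftmost path from the root. Require that

- $m/2\le m_{u_1}\le(1/2+\rho)m$;
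- for $1\le i<a$, the right subtree of $u_i$ has at most $\rho m/a$ leaves.

These requirements hold with probability at least $(\rho/(2a))^a$.

Let $\mathcal S$ consist of $u_a$ and the right children of $u_0,\dots,u_{a-1}$, and condition on their subtree sizes. By (6), (8) and Markov's inequality, with probability at least $1/2$ all these subtrees have height at most $4L$ and $\sum_{\mathcal S}p_v\zeta_v\le C$. In that case $\max_i|d_i|\le a+4L\le3k+4L$.

Both $u_a$ and the right child of the root have $p_v\ge1/2-\rho$, and hence $|\bar D^v-L|\le C$. Their depths differ by $a-1$. Using (9) and the entropy bound $-\sum_{\mathcal S}p_v\log p_v\le\log(a+1)$, we obtain
$$V_n\ge L-2\log(a+1)-C+(1-2\rho)\frac{(a-C)^2}4\ge L+k^2$$
for large $k$. Finally, $\frac12(\rho/(2a))^a\ge e^{-(2+\varepsilon)k\log k}$ for large $k$. $\square$

Letting $n\to\infty$ in Proposition 5 proves the tail asymptotic for $W$ in Theorem 1.

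## 3. An exact representation of the error

Let $S_1,\dots,S_m$ be the lengths of the gaps into which $U_1,\dots,U_n$ cut $[0,1]$. They are uniformly distributed on the simplex. They are independent of $\mathcal G_n$, because order statistics are independent of ranks.

Given $U_1,\dots,U_n$, the later keys falling in the different gaps form, after rescaling, independent sequences of independent uniform variables. Their Quicksort limits $Y^{(1)},\dots,Y^{(m)}$ are therefore independent copies of $Y$, independent of $U_1,\dots,U_n$.

As $N\to\infty$, the fraction of leaves of $T_N$ below leaf $i$ of $T_n$ tends to $S_i$. Also $\bar D_N-2\log(N+1)\to Y+2\gamma-2$, and the same holds within each subtree. Decomposing $\bar D_N$ over these subtrees gives
$$Y=\sum_iS_i\big(D_i+2\log S_i+Y^{(i)}\big).$$
This is an iterated form of the pathwise fixed-point equation in [1]. Consequently
$$Y-Y_n=\sum_iS_id_i+\sum_iS_i\big(2\log S_i+Y^{(i)}\big)+\mu_n.\tag{13}$$

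On an enlarged probability space, write $S_i=\xi_i/(m\bar\xi)$. Here the $\xi_i$ are independent standard exponentials, independent of $\mathcal G_n$ and the $Y^{(i)}$, and $\bar\xi$ is their average. Define
$$\eta_i=\xi_iY^{(i)}+2\xi_i(\log\xi_i+\gamma-1)-2(\xi_i-1).$$
Substitution in (13) gives
$$\bar\xi R_n=A_n+B_n+Q_n,\tag{14}$$
where
$$A_n=\frac1{\sqrt m}\sum_id_i(\xi_i-1),\qquad B_n=\frac1{\sqrt m}\sum_i\eta_i,$$
$$Q_n=2\sqrt m\,\big[(H_m-\log m-\gamma)\bar\xi-(\bar\xi\log\bar\xi-\bar\xi+1)\big].$$
Since $0\le x\log x-x+1\le(x-1)^2$ and $0<H_m-\log m-\gamma\le 1/(2m)$,
$$|Q_n|\le\bar\xi/\sqrt m+2\sqrt m\,(\bar\xi-1)^2.\tag{15}$$

For $g=\xi_1(\log\xi_1+\gamma-1)$, differentiating the gamma integral gives $\mathbb Eg=0$, $\mathbb E[g\xi_1]=1$ and $\mathbb Eg^2=\pi^2/3-2$. Hence
$$\mathbb E\eta_1=0,\qquad\mathbb E[\eta_1(\xi_1-1)]=0,\qquad\mathbb E\eta_1^2=2\Big(7-\frac{2\pi^2}3\Big)+4\Big(\frac{\pi^2}3-3\Big)=2 .$$
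Thus, given $\mathcal G_n$, the variable $A_n+B_n$ is a sum of independent centered terms with total variance
$$v_n:=V_n+2=L+W_n .$$

## 4. Proof of Theorem 1

### The density approximation

Fix $p$ and let $m\ge8$. By (14), (15) and Lemma 4,
$$\|R_n-A_n-B_n\|_p=\|Q_n-(\bar\xi-1)R_n\|_p=O(\sqrt{L/m}).$$
Let $\chi_n(s)=\mathbb E[e^{isR_n}\mid\mathcal G_n]$. Replace the summands of $A_n+B_n$, one at a time, by normal variables of the same variance. Taylor's formula gives
$$|\chi_n(s)-e^{-v_ns^2/2}|\le(|s|+|s|^3)\Lambda_n,\tag{16}$$
where
$$\Lambda_n=\mathbb E\big[|R_n-A_n-B_n|\,\big|\,\mathcal G_n\big]+Cm^{-3/2}\sum_i(1+|d_i|^3).$$
Since $m^{-1}\sum_i|d_i|^3=\mathbb E[|d|^3\mid\mathcal G_n]$, with $d$ as in (7), we have $\|\Lambda_n\|_p=O(L^{3/2}m^{-1/2})$.

To handle large $s$, let $\psi$ be the characteristic function of $Y$. For some $c>0$,
$$|\psi(s)|\le(1+cs^2)^{-1}\qquad(s\in\mathbb R).$$
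Near zero this follows from $0<\operatorname{Var}Y<\infty$, and near infinity from the Fill–Janson bound. On the remaining compact set, $|\psi|<1$ because $Y$ has a density.

By (13),
$$|\chi_n(s)|\le\mathbb E\prod_i(1+cms^2S_i^2)^{-1}.$$
The product is always at most $(1+cs^2)^{-1}$, since $m\sum_iS_i^2\ge1$. Except with probability $Ce^{-cm}$, we have $\bar\xi\le2$ and at least $m/4$ of the $\xi_i$ exceed $1$. Then at least $m/4$ of the $S_i$ exceed $1/(2m)$. So
$$|\chi_n(s)|\le(1+cs^2/m)^{-m/4}+Ce^{-cm}(1+cs^2)^{-1}.$$
For $|s|>L$, the first term is at most $(1+cL^2/m)^{-m/8}(1+cs^2/8)^{-1}$. Hence
$$\int_{|s|>L}|\chi_n(s)|\,ds\le Ce^{-cL^2}.$$

Fourier inversion shows that $f_n$ exists and is continuous. Together with (16) and $v_n\ge2$, it gives
$$\sup|f_n-\varphi_{v_n}|\le CL^4\Lambda_n+Ce^{-cL^2}.$$
Splitting the integral at $|x|=\sqrt{v_nL}$, we also get
$$\int|f_n-\varphi_{v_n}|=2\int(\varphi_{v_n}-f_n)^+\le4\sqrt{v_nL}\,\sup|f_n-\varphi_{v_n}|+\frac4m .$$
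All $L^p$ norms of $v_n$ are $O(L)$, so Hölder's inequality yields
$$\big(\mathbb E\|f_n-\varphi_{v_n}\|_*^p\big)^{1/p}=O(L^7m^{-1/2}).\tag{17}$$

For $v,v'\ge1$ we have $\|\varphi_v-\varphi_{v'}\|_*\le C|v-v'|$. Since $|v_n-\Sigma_n|\le|W_n-W|$, Lemma 4 turns (17) into (3). Averaging gives the total variation bound.

### Optimality of the exponent

Given $\mathcal G_n$, the two sums in (13) are uncorrelated, by exchangeability and $\sum_id_i=0$. The first has variance $V_n/(m+1)$. Thus $\operatorname{Var}(Y\mid\mathcal G_n)-V_n/(m+1)$ is deterministic.

Put $\tau_n=\mathbb E(Y-Y_n)^3$. Expanding the cube and using (7),
$$\tau_n-\tau_{n+1}=\frac{\mathbb Ed^3}{(m+1)^3}+\frac{3\,\mathbb E[dV_{n+1}]}{(m+1)(m+2)},\qquad\mathbb E[dV_{n+1}]=\frac{m(\mathbb Ed^3+4\mathbb Ed^2)}{(m+1)^2}.$$
Here $\mathbb Ed^2=L+O(1)$. The Bernoulli representation of $\delta_n$ gives
$$\mathbb Ed^3=\mathbb E(\delta_n-\mu_n)^3-3\mathbb E[W_nY_n]-\mathbb EY_n^3=L+O(1).$$
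So $\tau_n-\tau_{n+1}\sim16L/m^3$. Since $\tau_n\to0$, summation gives $\mathbb ER_n^3\sim8L/\sqrt m$.

Suppose $R_n$ is at Kolmogorov distance $\Delta$ from a symmetric law. Then $|\mathbb P(R_n>x)-\mathbb P(R_n<-x)|\le2\Delta$ for all $x$. Integrating against $3x^2\,dx$ gives, for any $b>0$,
$$\mathbb ER_n^3\le2\Delta b^3+\mathbb E\big[|R_n|^3;\,|R_n|>b\big].$$
For $b=n^{\varepsilon/3}$, the last term is $O(1/n)$ by Lemma 4. Hence $\Delta\ge n^{-1/2-\varepsilon}$ for large $n$.

### The variance of $W$

We use an algebraic form of the Yule embedding [3]. In this subsection, every function of $s$ and $t$ stands for its Taylor polynomial modulo $s^3$ and $t^3$. Expectations are taken coefficientwise, so only finite moments occur.

Put $\alpha(s)=2e^s-1$. By Lemma 4, almost surely,
$$m^{-\alpha(s)}\sum_ie^{sD_i}\longrightarrow M(s):=\exp\big\{s(Y+2\gamma-2)+s^2(W-2)/2\big\}.$$
Splitting at the root gives
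$$M(s)=e^s\big(U^{\alpha(s)}M'(s)+(1-U)^{\alpha(s)}M''(s)\big),$$
where $U$ is uniform and primes denote independent copies, independent of $U$.

Let $\xi$ be an independent standard exponential and set
$$Z(s)=\frac{\xi^{\alpha(s)}M(s)}{\mathbb E[\xi^{\alpha(s)}M(s)]}.$$
The beta–gamma identity $(\xi U,\xi(1-U))\overset d=(U\xi',U\xi'')$ gives
$$Z(s)\overset d=e^sU^{\alpha(s)}\big(Z'(s)+Z''(s)\big).$$
So the mixed moments $F_I=\mathbb E\prod_{i\in I}Z(s_i)$ equal $1$ for $|I|=1$, and for $|I|\ge2$ they satisfy
$$F_I=\frac{e^{s_I}}{1+\sum_{i\in I}\alpha(s_i)-2e^{s_I}}\sum_{\emptyset\ne I'\subsetneq I}F_{I'}F_{I\setminus I'},\qquad s_I=\sum_{i\in I}s_i .$$
This recursion yields, successively,
$$F(s,t)=\frac{2e^{s+t}}{1-2(e^s-1)(e^t-1)},\qquad F(s,-s)=2-4s^2,$$
$$F(s,t)F(-s,-t)=4+16st+52s^2t^2,$$
$$F(s,-s,t)=6+10t+9t^2+s^2(-8+2t+39t^2),$$
$$F(s,-s,t,-t)=\frac{2(36-6s^2-6t^2+276s^2t^2)}{3+2s^2+2t^2}.$$
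The coefficient of $s^2t^2$ in the logarithm of the last expression is $\frac{23}3-\frac1{36}+\frac49=\frac{97}{12}$.

On the other hand, the definition of $Z$ gives
$$F(s,-s,t,-t)=h(s)h(t)\,\Gamma(5+2s^2+2t^2)\,\mathbb Ee^{(s^2+t^2)W}$$
for a deterministic $h$ with $h(0)=1$. So the same coefficient equals $4(\log\Gamma)''(5)+\operatorname{Var}W$. Since $4(\log\Gamma)''(5)=2\pi^2/3-205/36$,
$$\operatorname{Var}W=\frac{124}9-\frac{2\pi^2}3\approx7.198.\qquad\square$$

## 5. Proof of Theorem 2

By (3),
$$\big\|p_{n,\beta}-\mathbb E\varphi_{\Sigma_n/(L+\beta)}\big\|_*=O(n^{-1/3}).$$
Put $u=(W-\beta)/(L+\beta)$. If $|u|\le1/2$ and $n$ is large, then $\Sigma_n/(L+\beta)=1+u$. The heat equation $\partial_v\varphi_v=\frac12\varphi_v''$ and Taylor's formula then give
$$\Big\|\varphi_{1+u}-\sum_{j=0}^r\frac{u^j}{j!\,2^j}\varphi^{(2j)}\Big\|_*\le C_r|u|^{r+1}.$$
The event $|u|>1/2$ contributes less than any power of $1/L$, because $W$ has all moments and $\|\varphi_{\Sigma_n/(L+\beta)}\|_*\le C\sqrt L$. Taking expectations proves (4).

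The approximating function in (4) is even, smooth and rapidly decreasing. So (4) remains valid if the random variable is multiplied by a deterministic factor $-(1+O(1/n))$. It therefore applies to $X_n^\circ$ with $\beta=0$. By (1), it applies to $\widehat X_n$ with $\beta=\mathbb EW$. In the norm $\|\cdot\|_*$, their densities are respectively
$$\varphi+\frac{2\gamma-3}{2L}\varphi''+O(L^{-2})\qquad\text{and}\qquad\varphi+\frac{\operatorname{Var}W}{8L^2}\varphi^{(4)}+O(L^{-3}).$$
The four rates follow, using $\sup|\varphi'|=(2\pi e)^{-1/2}$ and $\int|\varphi''|=4(2\pi e)^{-1/2}$.

Finally, suppose that along a subsequence $\widehat X_n$ is at Kolmogorov distance $o(L^{-2})$ from a normal law with mean $b_n$ and variance $1+u_n$. Then $b_n,u_n\to0$. Comparing distribution functions gives
$$\sup\Big|\frac{\operatorname{Var}W}{8L^2}\varphi'''+b_n\varphi-\frac{u_n}2\varphi'\Big|=o(L^{-2})+O(b_n^2+u_n^2).$$
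The functions $\varphi,\varphi',\varphi'''$ are linearly independent, so the left side is at least $c(L^{-2}+|b_n|+|u_n|)$. This is a contradiction. $\square$

## 6. Proof of Theorem 3

Put $\kappa_n=\sqrt{\max(W_n,0)}$ and $d^*=\max_i|d_i|$. By Proposition 5(i), for every $\rho\in(0,1)$,
$$\mathbb P(\kappa_n\ge j-1)\le C_\rho\,e^{-2(1-\rho)j\log j}\qquad\text{for all }n\text{ and all }j\ge1.\tag{18}$$

### The Gaussian zone

Let $0\le x\le(1-\varepsilon)x_n^*$. Then $x^2\le4(1-\varepsilon)\sqrt L\log L=o(L)$, so $\bar\Phi(x)\ge n^{-o(1)}$. By (17), uniformly in this range,
$$\frac{\mathbb P(\pm X_n>x)}{\bar\Phi(x)}=\mathbb E\,r_n(x)+o(1),\qquad r_n(x)=\frac{\bar\Phi(x/\sqrt{1+u})}{\bar\Phi(x)},\quad u=\frac{W_n}L .$$
The function $z\bar\Phi(z)/\varphi(z)=\int_0^\infty e^{-y-y^2/(2z^2)}\,dy$ increases for $z>0$. Hence $r_n(x)$ lies between $1$ and
$$\sqrt{1+u}\,\exp\Big(\frac{x^2u}{2(1+u)}\Big).\tag{19}$$
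Since $(W_n)$ is tight, $\sup_x|r_n(x)-1|\to0$ in probability.

It remains to prove uniform integrability. If $u\le0$, then $r_n\le1$. Otherwise $u=\kappa_n^2/L$, and we bound the exponent in (19) in two cases.

- If $\kappa_n\le\sqrt L/\log L$, it is at most $x^2u/2\le2\kappa_n$.
- If $\kappa_n>\sqrt L/\log L$, use $u/(1+u)\le\sqrt u/2$. The exponent is then at most $(1-\varepsilon)\kappa_n\log L$, which is at most $(2-\varepsilon)\kappa_n\log\kappa_n$ for large $n$.

Thus
$$\sup_xr_n(x)\le(1+\kappa_n)\exp\big(2\kappa_n+(2-\varepsilon)\kappa_n\log^+\kappa_n\big).$$
By (18), the right side is bounded in $L^{1+\varepsilon/4}$. This proves the first assertion of (a).

### Large deviations

Let $x\to\infty$ with $x\le n^{3/2-\varepsilon}$. Put $t=x\sqrt L$ and
$$J=J_n(x)=\min_{k\ge1}\Big\{\frac{t^2}{2(L+k^2)}+2k\log k\Big\}.$$
Then $J\to\infty$. The choices $k=1$ and $k=t^{2/3}$ give $J\le t^2/(2L)$ and $J\le Ct^{2/3}\log t$. Therefore
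$$J=o(t),\qquad J\le m^{1-c},\qquad J^2=o(t\sqrt m).\tag{20}$$
We first show that
$$-\log\mathbb P(\pm A_n>t)\sim J.\tag{21}$$
If $|\lambda|d^*\le\sqrt m/2$, the moment generating function of the exponential law gives
$$\log\mathbb E[e^{\lambda A_n}\mid\mathcal G_n]=\frac{\lambda^2V_n}2\Big(1+O\Big(\frac{|\lambda|d^*}{\sqrt m}\Big)\Big).\tag{22}$$
Fix a small $\rho>0$.

**Upper bound in (21).** By (6) and (18), the events $d^*>2J+3L$ and $\kappa_n\ge\lceil J\rceil$ have probability $O(e^{-J})$. Discard them, and partition the rest according to $j-1\le\kappa_n<j$, where $1\le j\le\lceil J\rceil$.

On the $j$th part, $V_n\le L+j^2$. Take
$$\lambda=\min\Big\{\frac t{L+j^2},\frac{2J}t\Big\}.$$
By (20), $\lambda d^*/\sqrt m\le CJ(J+L)/(t\sqrt m)\to0$, uniformly in $j$. Chernoff's bound and (22) give, for large $n$,
$$\mathbb P(\pm A_n>t\mid\mathcal G_n)\le\exp\Big(-(1-\rho)\min\Big\{\frac{t^2}{2(L+j^2)},J\Big\}\Big).$$
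Multiplying by (18) and summing over $j$ yields
$$\mathbb P(\pm A_n>t)\le C_\rho(J+1)e^{-(1-\rho)J}.$$

**Lower bound in (21).** Let $k_*$ attain the minimum defining $J$. Put $k=\max(k_*,k_0)$, with $k_0$ from Proposition 5 for the parameter $\rho$. Since $2k_*\log k_*\le J\le m^{1-c}$, part (ii) of that proposition applies for large $n$. Let $\mathcal E_n$ be the event there, and put
$$z=\max\big\{t/\sqrt{L+k^2},\,J^{1/4}\big\}.$$
Then $z\to\infty$ and $z^2\le2J$. On $\mathcal E_n$ we have $t\le z\sqrt{V_n}$ and
$$\frac{zd^*}{\sqrt{mV_n}}\le C\sqrt{JL/m}\to0 .$$
By (22), for every fixed real $\theta$ and along any sequence of trees in $\mathcal E_n$,
$$z^{-2}\log\mathbb E\big[\exp(\theta zA_n/\sqrt{V_n})\,\big|\,\mathcal G_n\big]\to\theta^2/2 .$$
Apply the Gärtner–Ellis theorem to $A_n/(z\sqrt{V_n})$ with speed $z^2$. For large $n$ it gives
$$\mathbb P(\pm A_n>t\mid\mathcal G_n)\ge e^{-(1+\rho)z^2/2}\qquad\text{on }\mathcal E_n.$$
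This bound is uniform on $\mathcal E_n$ because the sequence of trees was arbitrary. Hence
$$-\log\mathbb P(\pm A_n>t)\le(1+\rho)\big(z^2/2+2k\log k\big)\le(1+\rho)\big(J+\sqrt J+O(1)\big).$$
Since $\rho$ is arbitrary, (21) follows.

**The other terms in (14).** We claim that, for fixed small $\rho>0$ and large $n$,
$$\mathbb P(|\bar\xi-1|>\rho)+\mathbb P(|Q_n|>\rho t)+\mathbb P(|B_n|>\rho t)\le e^{-2J}.\tag{23}$$
For $0\le u\le1$ we have $\mathbb P(|\bar\xi-1|>u)\le2e^{-cmu^2}$. By (15), the first two terms in (23) are thus at most $C\exp(-c_\rho\min\{m,t\sqrt m\})$. This is $o(e^{-2J})$ by (20).

For the third term we truncate. Since $\sqrt{|\eta_1|}\le C(1+\xi_1+|Y^{(1)}|)$, we have $\mathbb Ee^{b\sqrt{|\eta_1|}}<\infty$ for some $b>0$. Put $y=\rho t\sqrt m$ and $\tilde\eta=\min(\pm\eta_1,y)$, so that $\mathbb E\tilde\eta\le0$. For $0<\lambda\le b/(2\sqrt y)$,
$$\mathbb Ee^{\lambda\tilde\eta}\le1+\frac{\lambda^2}2\,\mathbb E\big[\eta_1^2e^{b\sqrt{|\eta_1|}/2}\big]\le e^{C\lambda^2}.$$
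A union bound, followed by Chernoff's bound with $\lambda=\min\{y/(2Cm),\,b/(2\sqrt y)\}$, gives
$$\mathbb P(|B_n|>\rho t)\le Cme^{-b\sqrt y}+2\exp\big(-c\min\{\rho^2t^2,\sqrt y\}\big).$$
By (20), both $t^2/J$ and $\sqrt y/J$ tend to infinity. Also $\sqrt y\ge m^{1/4}$ for large $n$. This proves (23).

From (14) and (23),
$$\mathbb P\big(\pm A_n>(1+3\rho)t\big)-e^{-2J}\le\mathbb P(\pm R_n>t)\le\mathbb P\big(\pm A_n>(1-3\rho)t\big)+e^{-2J}.$$
For $q>0$, the ratio $J_n(qx)/J_n(x)$ lies between $1$ and $q^2$. Apply (21) at $(1\pm3\rho)t$, with $\varepsilon/2$ in place of $\varepsilon$, and let $\rho\downarrow0$. This proves the asymptotic formula in (b).

### The remaining assertions

**Second assertion of (a).** For $x\ge(1+\varepsilon)x_n^*$, the choice $k=\sqrt L$ gives
$$J_n(x)\le\frac{x^2+(x_n^*)^2}4\le(1-c_\varepsilon)\frac{x^2}2 .$$
By (b), the ratio in (a) tends to infinity along every sequence in the stated range, and hence uniformly.

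**The exponent $3/2$.** Let $x=n^{3/2+\varepsilon}$. Since $Y_n\le n/2$ and $\mathbb Ee^{-Y}<\infty$,
$$\mathbb P(-X_n>x)\le C\exp\big(n/2-x\sqrt{L/m}\big)\le\exp(-n^{1+\varepsilon})$$
for large $n$. But $J_n(x)\le n^{1+2\varepsilon/3+o(1)}$, so the formula in (b) fails.

**Part (c).** For the first formula, substitute $k=s\sqrt L$ and divide by $\sqrt L\log L$. The expression to be minimized becomes
$$\frac{y^2}{2(1+s^2)}+s+\frac{2s\log s}{\log L},\qquad s\ge L^{-1/2}.$$
Its minimizers stay bounded, and the last term tends to zero uniformly on bounded sets.

For the second formula, let $\tilde J=\min_{k\ge1}\{t^2/(2k^2)+2k\log k\}$. For large $t$ its minimizer satisfies $t^2=2k^3(1+\log k)$, so
$$\tilde J\sim3k\log k\sim6^{1/3}(t\log t)^{2/3}.$$
If $x/x_n^*\to\infty$, then $J_n(x)\le\tilde J=o(t^2/L)$. The minimizer $k_*$ for $J_n(x)$ must therefore satisfy $k_*^2/L\to\infty$. This gives $J_n(x)\sim\tilde J$. $\square$
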